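\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3.1cm,bottom=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[A multiplier bound and Choquard--Trudinger--Moser extremals]
{A multiplier bound and a direct proof of attainment for a planar
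Choquard-type Trudinger--Moser inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35B33, 35B45, 46E35}
\keywords{Trudinger--Moser inequality, Choquard functional, extremal
function, Pohozaev identity}

\begin{document}

\begin{abstract}
Fix a smooth bounded planar domain $\Omega$ and $\alpha\in(0,2)$. Gao
recently showed that the functional
\[
 \cF_\beta(u)=\int_\Omega\!\int_\Omega
 \frac{e^{\beta u^2(x)}e^{\beta u^2(y)}}{|x-y|^\alpha}\dd x\dd y
\]
is bounded on the unit ball of $H_0^1(\Omega)$ exactly when
$\beta\le(4-\alpha)\pi$, and that it has a maximizer even at the
endpoint. We give a direct proof. A Pohozaev identity on one component
of $\{u>1\}$, compared with the Cauchy--Schwarz inequality, bounds the
Lagrange multipliers of all positive critical points uniformly up to the
endpoint. Attainment then follows from Chebyshev's inequality. Besides
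linear elliptic theory, the proof needs only Moser's inequality and the
Hardy--Littlewood--Sobolev inequality with an unspecified constant. It
uses no concentration--compactness principle, no concentration level,
and no bubble profile.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth, bounded and connected open set $\Omega\subset\R^2$ and an
exponent $\alpha\in(0,2)$. For $\beta>0$, we are concerned with
maximizing
\[
 \cF_\beta(u):=\int_\Omega\!\int_\Omega
 \frac{e^{\beta u^2(x)}e^{\beta u^2(y)}}{|x-y|^\alpha}\dd x\dd y
 \quad\text{over}\quad
 \cS(\Omega):=\{u\in H_0^1(\Omega):\norm{\nabla u}_2\le1\}.
\]
The relevant exponents are
\[
 \beta_*:=(4-\alpha)\pi,\qquad q:=\frac4{4-\alpha}\in(1,2),\qquad
 q':=\frac4\alpha>2.
\]
They satisfy $1/q+1/q'=1$ and $q\beta_*=4\pi$.

The local model for this problem is the inequality of Trudinger
\cite{Trudinger} and Moser \cite{Moser}. Its extremals were found by
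Carleson and Chang \cite{CC} on balls and by Flucher \cite{Flucher} on
planar domains. Both proofs compute the largest value that concentrating
sequences can reach and then exhibit a function with a larger value. Li
and Sun \cite{LiSun} have a new proof on balls by duality, which starts
from the one-dimensional problem obtained by symmetrization.

A second approach to the local problem is to show that positive critical
points can blow up only from the supercritical side. Mancini and
Martinazzi \cite{MM} proved this on the disk and deduced the
Carleson--Chang theorem. Their energy expansion was extended to domains
by Thizy \cite{Thizy} and to closed surfaces by De Marchis, Malchiodi,
Martinazzi, and Thizy \cite{DMMT}; see also \cite{MMT}. These works rest
on precise expansions of a solution around the Liouville bubble. Hu, Wu,
and Zou \cite{HWZ} combine such expansions with Pohozaev identities to
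bound the energy of positive critical points on simply connected domains.

The nonlocal problem was solved by Gao \cite[Theorem~1.1]{Gao}, whose
main theorem reads as follows.

\begin{Thm}[Sharp threshold and attainment]\label{thm:main}
The supremum of $\cF_\beta$ over $\cS(\Omega)$ is finite if
$0<\beta\le\beta_*$ and infinite if $\beta>\beta_*$. When
$0<\beta\le\beta_*$, there is a nonnegative maximizer. Any nonnegative
maximizer $u$ has $\norm{\nabla u}_2=1$ and is a weak solution of
\begin{equation}\label{eq:EL}
 -\Delta u=\frac1\lambda
 \left(\int_\Omega\frac{e^{\beta u^2(y)}}{|x-y|^\alpha}\dd y\right)
 ue^{\beta u^2}\quad\text{in }\Omega,
 \qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with
\begin{equation}\label{eq:lambda}
 \lambda=\int_\Omega\!\int_\Omega
 \frac{u^2(x)e^{\beta u^2(x)}e^{\beta u^2(y)}}{|x-y|^\alpha}\dd x\dd y
 \in(0,\infty).
\end{equation}
Furthermore, $u>0$ in $\Omega$, and
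$u\in W^{2,p}(\Omega)\cap C^{1,\gamma}(\overline\Omega)$ for all
$1<p<\infty$ and $0<\gamma<1$.
\end{Thm}

The difficult assertion is attainment at $\beta=\beta_*$. The proof in
\cite{Gao}, which is the only one we know of, follows the first approach.
It combines Lions' concentration--compactness alternative \cite{Lions},
the Carleson--Chang level, Flucher's formula for that level on a general
domain, Lieb's sharp constant and optimizers for the
Hardy--Littlewood--Sobolev (HLS) inequality \cite{Lieb}, and a test
function expanded beyond leading order. We replace all five ingredients
by the following estimate.

\begin{Thm}[Uniform bound for the multiplier]\label{thm:multiplier}
There is a constant $C=C(\Omega,\alpha)$ with the following property. If
$0<\beta\le\beta_*$ and $u\in H_0^1(\Omega)$ is a nonnegative weak
solution of \eqref{eq:EL}--\eqref{eq:lambda} with
$\norm{\nabla u}_2=1$, then $\lambda\le C$.
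\end{Thm}

By Chebyshev's inequality, the set $\{u>M\}$ then contributes at most
$2C/M^2$ to $\cF_\beta(u)$. One can therefore pass to the limit along
subcritical maximizers as $\beta\uparrow\beta_*$.

The idea of excluding blow-up from below the threshold is taken from
\cite{MM,Thizy}. What is new here is that the decisive sign comes from a
square, so that no expansion of the solution is needed. Write
$\lambda=\int u^2\dd\mu$, where $\mu$ is the measure of total mass
$\cF_\beta(u)$ defined in \eqref{eq:notation} below. If $\lambda$ is
large, one component $E$ of $\{u>1\}$ carries nearly all the Dirichlet
energy, the flux $m=\int_E(-\Delta u)\dd x$ is small, and $E$ has
diameter $O(e^{-c/m})$. The Pohozaev identity on $E$ gives
\[
 \beta_*\,\mu(E)=\beta\lambda m^2+O(e^{-c/m}).
\]
On the other hand, expanding the square shows that
\[
 \mu(E)-\lambda m^2=\int_\Omega(mu-\one_E)^2\dd\mu .
\]
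For $\beta\le\beta_*$, the last integral is thus exponentially small.
Moser's inequality bounds it from below by a power of $m$, which is a
contradiction.

Section~\ref{sec:prelim} states the two inequalities that we use and
proves an elementary diameter estimate. Section~\ref{sec:sharp} treats
the threshold and the Euler--Lagrange equation by standard arguments,
essentially as in \cite{Gao}. Theorem~\ref{thm:multiplier} is proved in
Section~\ref{sec:multiplier}, and Theorem~\ref{thm:main} in
Section~\ref{sec:attainment}. Section~\ref{sec:level} is a complement on
which nothing else depends: it shortens the computation of the
concentration level in \cite[Theorem~1.2]{Gao}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $c$ and $C$ are positive constants depending
only on $\Omega$ and $\alpha$, not necessarily the same at each
occurrence. The same applies to the constants implicit in $O(\cdot)$.
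Functions in $H_0^1(\Omega)$ are extended by zero to $\R^2$.

\subsection{The HLS inequality and exponential integrability}

For functions on $\R^2$, put
\[
 \cI[f](x):=\int_{\R^2}\frac{f(y)}{|x-y|^\alpha}\dd y,
 \qquad \cB(f,g):=\int_{\R^2}g\,\cI[f]\dd x .
\]
The HLS inequality \cite[Theorem~4.3]{LiebLoss} states that
\begin{equation}\label{eq:hls}
 \norm{\cI[f]}_{q'}\le C\norm f_q,\qquad
 |\cB(f,g)|\le C\norm f_q\norm g_q .
\end{equation}
Moser's inequality \cite{Moser} provides an absolute constant $C$ such
that, for all bounded open $D\subset\R^2$,
\begin{equation}\label{eq:mt}
 \int_De^{4\pi v^2}\dd x\le C|D|
 \qquad\text{if }v\in H_0^1(D)\text{ and }\norm{\nabla v}_2\le1 .
\end{equation}
Each $u\in H_0^1(\Omega)$ is the sum of a function in
$C_c^\infty(\Omega)$ and a function of arbitrarily small Dirichlet norm.
Hence \eqref{eq:mt} also gives
\begin{equation}\label{eq:fixed}
 e^{bu^2}\in L^1(\Omega)
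 \qquad\text{for all }u\in H_0^1(\Omega)\text{ and }b>0 .
\end{equation}

Given $u$ and $\beta$, we write
\begin{equation}\label{eq:notation}
 h:=\one_\Omega e^{\beta u^2},\qquad V:=\cI[h],\qquad
 \mathrm d\mu:=Vh\dd x .
\end{equation}
On $\Omega$ we have $Vh\ge|\Omega|(\diam\Omega)^{-\alpha}=c$. If
$u\in\cS(\Omega)$ and $\beta\le\beta_*$, then $h^q\le e^{4\pi u^2}$, so
\eqref{eq:mt} and \eqref{eq:hls} yield
\begin{equation}\label{eq:basic}
 \norm h_q\le C,\qquad\norm V_{q'}\le C,\qquad
 \cF_\beta(u)=\mu(\Omega)\le C .
\end{equation}

\subsection{Connected sets of small capacity}

The next estimate is classical in substance. We prove it by the
Courant--Lebesgue argument \cite{Courant}.

\begin{Lem}[Diameter estimate]\label{lem:diameter}
There is $\eta_0=\eta_0(\Omega)>0$ such that the following holds. Let $w$
be a Lipschitz function on $\R^2$ that vanishes outside $\Omega$ and
equals $1$ on a nonempty connected open set $E$. If
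$\norm{\nabla w}_2^2\le\eta\le\eta_0$, then
\[
 \diam E\le Ce^{-1/(2\eta)}\dist(E,\partial\Omega).
\]
\end{Lem}

\begin{proof}
Let $d=\dist(E,\partial\Omega)>0$ be attained at $z\in\overline E$, and
put $\rho=\min\{\frac12\diam E,d\}$. By connectedness, the circle
$\partial B_r(z)$ meets $\overline E$ for $0<r<\rho$. Outer normal
segments of a fixed length lie outside $\Omega$, and $d\le\diam\Omega$.
So there is $\kappa=\kappa(\Omega)>1$ such that $\partial B_r(z)$ meets
$\R^2\setminus\Omega$ for $d<r<\kappa d$.

The oscillation $\omega(r)$ of $w$ on $\partial B_r(z)$ satisfies
$\omega(r)^2\le2\pi r\int_{\partial B_r(z)}|\nabla w|^2\dd S$ for almost
every $r$. Thus $\int_0^\infty\omega(r)^2r^{-1}\dd r\le2\pi\eta$. If
$\eta_0$ is small, there are therefore radii $r_1\in(\rho/2,\rho)$ and
$r_2\in(d,\kappa d)$ at which $\omega\le1/3$. Then $w\ge2/3$ on
$\partial B_{r_1}(z)$ and $w\le1/3$ on $\partial B_{r_2}(z)$. Applying
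the Cauchy--Schwarz inequality on each ray from $z$ and integrating in
the angle, we get
\[
 \frac{2\pi}9\le\eta\log\frac{r_2}{r_1}\le\eta\log\frac{2\kappa d}\rho .
\]
Hence $\rho\le2\kappa e^{-1/(2\eta)}d$. For small $\eta_0$ this is less
than $d$, and so $\rho=\frac12\diam E$.
\end{proof}

\section{The sharp inequality and the Euler--Lagrange equation}
\label{sec:sharp}

\begin{Prop}[Threshold and subcritical maximizers]\label{prop:sharp}
The functional $\cF_\beta$ is bounded on $\cS(\Omega)$ if and only if
$\beta\le\beta_*$. For $\beta<\beta_*$, it has a nonnegative maximizer.
\end{Prop}

\begin{proof}
Boundedness for $\beta\le\beta_*$ is part of \eqref{eq:basic}. Let
$\beta>\beta_*$ and $B_L(z)\subset\Omega$. For $T>0$, Moser's function
$v_T=(2\pi T)^{-1/2}\min\{T,\log^+(L/|x-z|)\}$ has unit Dirichlet norm,
and $v_T^2=T/(2\pi)$ on a disk of radius $Le^{-T}$. By scaling,
$\cF_\beta(v_T)\ge c\,e^{\beta T/\pi}(Le^{-T})^{4-\alpha}$, which tends
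to infinity with $T$.

Let $\beta<\beta_*$. Take a maximizing sequence $(u_n)$ that converges
weakly and almost everywhere to some $u\in\cS(\Omega)$. By \eqref{eq:mt},
the functions $e^{\beta u_n^2}$ are bounded in $L^{4\pi/\beta}(\Omega)$.
As $4\pi/\beta>q$, they converge to $e^{\beta u^2}$ in $L^q(\Omega)$. By
\eqref{eq:hls}, $u$ is a maximizer, and so is $|u|$.
\end{proof}

\begin{Prop}[Equation, regularity, and positivity]\label{prop:EL}
Let $0<\beta\le\beta_*$. Each maximizer of $\cF_\beta$ on $\cS(\Omega)$
has unit Dirichlet norm and solves \eqref{eq:EL}--\eqref{eq:lambda}
weakly. Each nonzero nonnegative weak solution is positive in $\Omega$
and lies in $W^{2,p}(\Omega)\cap C^{1,\gamma}(\overline\Omega)$ for all
$1<p<\infty$ and $0<\gamma<1$.
\end{Prop}

\begin{proof}
Let $0\ne u\in H_0^1(\Omega)$. By \eqref{eq:fixed}, $h\in L^p$ for all
finite $p$. Since $\alpha<2$, H\"older's inequality shows that $V$ is
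bounded. Consequently $Vuh\in L^p$ for all finite $p$, and
$\lambda=\int u^2\dd\mu$ lies in $(0,\infty)$. The claims on solutions
now follow from $L^p$ regularity \cite[Chapter~9]{GT}, Morrey's
embedding, and the strong maximum principle.

For $v\ne0$, the function $t\mapsto\cF_\beta(tv)$ is strictly increasing
on $[0,\infty)$. So a maximizer $u$ is nonzero and has unit norm. Given
$\phi\in H_0^1(\Omega)$, put $u_t=(u+t\phi)/\norm{\nabla(u+t\phi)}_2$.
For small $t$ we have $|u_t|+|\partial_tu_t|\le C_\phi(|u|+|\phi|)$. By
\eqref{eq:fixed}, $e^{\beta u_t^2}$ and its $t$-derivative are then
dominated by a fixed function in $L^q(\Omega)$. In view of
\eqref{eq:hls}, we may differentiate under the integral sign:
\[
 0=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\cF_\beta(u_t)
 =4\beta\left(\int_\Omega Vuh\,\phi\dd x
 -\lambda\int_\Omega\nabla u\cdot\nabla\phi\dd x\right).\qedhere
\]
\end{proof}

\section{The upper bound for the multiplier}\label{sec:multiplier}

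\begin{proof}[Proof of Theorem~\ref{thm:multiplier}]
We may assume that $\lambda$ exceeds a large constant depending only on
$\Omega$ and $\alpha$. By Proposition~\ref{prop:EL}, $u$ belongs to
$C^1(\overline\Omega)$ and to every $W^{2,p}(\Omega)$, $p<\infty$. Put
$f:=-\Delta u=\lambda^{-1}Vuh\ge0$ in $\Omega$. Since
$\lambda=\int u^2\dd\mu$, the Cauchy--Schwarz inequality and
\eqref{eq:basic} give
\begin{equation}\label{eq:mass}
 \int_\Omega f\dd x=\frac1\lambda\int_\Omega u\dd\mu\le C\lambda^{-1/2}.
\end{equation}

\smallskip\noindent
\emph{Step 1: one small component carries the energy.}
The open set $\{u>1\}$ is nonempty, for otherwise
$\lambda\le\mu(\Omega)\le C$. At most one of its components carries
Dirichlet energy greater than $1/2$. Let $E$ be that component if it
exists, and any component otherwise. On every other component $E'$ we
have $u-1\in H_0^1(E')$, and \eqref{eq:mt} gives
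$\int_{E'}e^{8\pi(u-1)^2}\dd x\le C|E'|$. Summing over $E'$ and using
$6u^2\le8(u-1)^2+24$, we obtain
\begin{equation}\label{eq:outside}
 \int_{\Omega\setminus E}h^{3q/2}\dd x
 \le\int_{\Omega\setminus E}e^{6\pi u^2}\dd x\le C .
\end{equation}
Define
\[
 m:=\int_Ef\dd x,\qquad w:=u-(u-1)\one_E .
\]
Then $0<m\le C\lambda^{-1/2}$ by \eqref{eq:mass}, so $m$ is small. The
function $w$ is Lipschitz because $u=1$ on $\partial E$. Test the
equation with $w$, and apply \eqref{eq:basic}, \eqref{eq:outside}, and
H\"older's inequality with exponents $q'$, $3q/2$, $3q$:
\[
 \norm{\nabla w}_2^2=\int_\Omega fw\dd x
 =m+\frac1\lambda\int_{\Omega\setminus E}Vhw^2\dd x
 \le m+\frac C\lambda\norm w_{6q}^2
 \le m+\frac C\lambda\norm{\nabla w}_2^2 .
\]
Hence $\norm{\nabla w}_2^2\le2m$. This has two consequences. First, for
each finite $p$, \eqref{eq:mt} gives
\begin{equation}\label{eq:w}
 \norm{(1+w)e^{\beta w^2}}_{L^p(\Omega)}\le C_p
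\end{equation}
once $\lambda$ is large. We use this for three values of $p$, which
depend only on $\alpha$. Second, with $\delta:=\diam E$ and
$d:=\dist(E,\partial\Omega)\le C$, Lemma~\ref{lem:diameter} gives
\begin{equation}\label{eq:small}
 \delta/d\le Ce^{-c/m},\qquad|E|\le\pi\delta^2\le Ce^{-c/m}.
\end{equation}

Place the origin at a point of $E$, so that $|x|\le\delta$ on $E$. The
function
\[
 g:=e^{\beta u^2}-e^{\beta w^2}=(h-e^\beta)\one_E
\]
is Lipschitz, has compact support in $\Omega$, and satisfies
$0\le g\le h$. Since $V\nabla g=2\beta\lambda f\one_E\nabla u$ almost
everywhere,
\begin{equation}\label{eq:pohozaev}
 \int_EV\,x\cdot\nabla g\dd x=2\beta\lambda\int_Ef\,x\cdot\nabla u\dd x .
\end{equation}
We evaluate the two sides in turn.

\smallskip\noindent
\emph{Step 2: the logarithmic interaction.}
As $u=0$ on $\partial\Omega$, Green's representation formula gives, for
$x\in E$,
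\[
 -2\pi\nabla u(x)=\int_\Omega\frac{x-y}{|x-y|^2}f(y)\dd y
 +\int_{\partial\Omega}\frac{x-y}{|x-y|^2}\,\partial_\nu u(y)\dd S(y).
\]
The outer normal derivative is nonpositive, so
$\int_{\partial\Omega}|\partial_\nu u|\dd S=\int_\Omega f\dd x\le C$, and
the boundary term is $O(1/d)$. On $\Omega\setminus E$ we have
$f=\lambda^{-1}Vwe^{\beta w^2}$. By \eqref{eq:basic} and \eqref{eq:w},
this function is bounded in $L^s$ for a fixed $s\in(2,q')$, so the
integral over $\Omega\setminus E$ is $O(1)$. Thus
\[
 \nabla u(x)=-\frac1{2\pi}\int_E\frac{x-y}{|x-y|^2}f(y)\dd y+O(1/d)
 \qquad(x\in E).
\]
Exchanging $x$ and $y$ and averaging, we see that
\[
 \int_E\!\int_E\frac{x\cdot(x-y)}{|x-y|^2}f(x)f(y)\dd x\dd y=\frac{m^2}2 .
\]
With $\lambda\le Cm^{-2}$ and \eqref{eq:small}, it follows that
\begin{equation}\label{eq:right}
 2\beta\lambda\int_Ef\,x\cdot\nabla u\dd x
 =-\frac{\beta}{2\pi}\lambda m^2+O(\lambda m\delta/d)
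 =-\frac{\beta}{2\pi}\lambda m^2+O(e^{-c/m}).
\end{equation}

\smallskip\noindent
\emph{Step 3: the Riesz interaction.}
Write $V=\cI[g]+U$, where
\[
 U:=\cI[e^{\beta w^2}-1]+\cI[\one_\Omega].
\]
By \eqref{eq:w} and H\"older's inequality, $0\le U\le C$. Since $q<2$,
the gradient $2\beta we^{\beta w^2}\nabla w$ of $e^{\beta w^2}-1$ is
bounded in $L^q$, again by \eqref{eq:w}. Hence the gradient of the first
term of $U$ is bounded in $L^{q'}$ by \eqref{eq:hls}. At a point
$x\in E$, the disk $B_d(x)\subset\Omega$ contributes nothing to the
gradient of the second term, by symmetry. So
\[
 |\nabla\cI[\one_\Omega](x)|
 \le\alpha\int_{\Omega\setminus B_d(x)}|x-y|^{-\alpha-1}\dd y\le C/d .
\]
Altogether, $\norm{\nabla U}_{L^{q'}(E)}\le C/d$. H\"older's inequality,
\eqref{eq:basic}, and \eqref{eq:small} now give
\begin{equation}\label{eq:errors}
 \int_E\bigl(gU+g\,|x\cdot\nabla U|+V\bigr)\dd x
 \le C\bigl(|E|^{1/q'}+\delta/d+|E|^{1/q}\bigr)\le Ce^{-c/m}.
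\end{equation}

Differentiating the scaling relation
$\cB(g(t\,\cdot),g(t\,\cdot))=t^{\alpha-4}\cB(g,g)$ at $t=1$ yields
$2\cB(g,x\cdot\nabla g)=-(4-\alpha)\cB(g,g)$. Integrating by parts in the
term containing $U$, we get
\[
 \int_EV\,x\cdot\nabla g\dd x
 =-\frac{\beta_*}{2\pi}\cB(g,g)-\int_Eg\,(2U+x\cdot\nabla U)\dd x .
\]
Moreover, $\mu(E)=\cB(g,g)+\int_E(gU+e^\beta V)\dd x$. By
\eqref{eq:errors}, therefore,
\begin{equation}\label{eq:left}
 \int_EV\,x\cdot\nabla g\dd x=-\frac{\beta_*}{2\pi}\mu(E)+O(e^{-c/m}).
\end{equation}

\smallskip\noindent
\emph{Step 4: the defect in the Cauchy--Schwarz inequality.}
Equations \eqref{eq:pohozaev}, \eqref{eq:right}, and \eqref{eq:left} show
that $\beta_*\mu(E)=\beta\lambda m^2+O(e^{-c/m})$. Recall that
$\int_\Omega u^2\dd\mu=\lambda$ and $\int_Eu\dd\mu=\lambda m$. Since
$\beta\le\beta_*$, we conclude that
\begin{equation}\label{eq:square}
 0\le\int_\Omega(mu-\one_E)^2\dd\mu=\mu(E)-\lambda m^2\le Ce^{-c/m}.
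\end{equation}
Let $D:=\{u>m\}$. This set contains $E$ because $m<1$. On $D\setminus E$
the integrand in \eqref{eq:square} is at least $m^4$, and the density of
$\mu$ is at least $c$. Together with \eqref{eq:small}, this gives
\begin{equation}\label{eq:D-upper}
 |D|\le Cm^{-4}e^{-c/m}.
\end{equation}

To bound $|D|$ from below, test the equation with $\min\{u,m\}$:
\[
 \norm{\nabla\min\{u,m\}}_2^2=\int_\Omega f\min\{u,m\}\dd x
 \ge m\int_Ef\dd x=m^2 .
\]
So $v:=(u-m)_+/\sqrt{1-m^2}\in H_0^1(D)$ has $\norm{\nabla v}_2\le1$. On
$D$ we have $u^2=(m+\sqrt{1-m^2}\,v)^2\le1+v^2$. Applying \eqref{eq:mt}
to $v$ gives $\int_Dh^q\dd x\le C|D|$. By the first inequality in
\eqref{eq:square},
\begin{equation}\label{eq:D-lower}
 m^2\le\lambda m^2\le\mu(E)\le\norm V_{q'}\norm h_{L^q(D)}\le C|D|^{1/q}.
\end{equation}
From \eqref{eq:D-upper} and \eqref{eq:D-lower} we obtain
$m^{2q+4}\le Ce^{-c/m}$. This forces $m$ to exceed a positive constant,
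and hence $\lambda\le Cm^{-2}\le C$.
\end{proof}

\section{Attainment at the critical exponent}\label{sec:attainment}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:sharp} and~\ref{prop:EL}, it remains to find a
nonnegative maximizer for $\beta=\beta_*$. Let $\beta_n<\beta_*$ increase
to $\beta_*$, let $u_n\ge0$ maximize $\cF_{\beta_n}$, and let $\mu_n$ be
the corresponding measure \eqref{eq:notation}. Along a subsequence, $u_n$
converges weakly and almost everywhere to a nonnegative
$u\in\cS(\Omega)$. Theorem~\ref{thm:multiplier} gives
$\int u_n^2\dd\mu_n\le C$. Hence, for all $v\in\cS(\Omega)$ and $M>0$,
\[
 \begin{aligned}
 \cF_{\beta_n}(v)\le\cF_{\beta_n}(u_n)
 &\le\cF_{\beta_*}(\min\{u_n,M\})+2\mu_n(\{u_n>M\})\\
 &\le\cF_{\beta_*}(\min\{u_n,M\})+CM^{-2}.
 \end{aligned}
\]
As $n\to\infty$, dominated convergence gives
$\cF_{\beta_*}(v)\le\cF_{\beta_*}(u)+CM^{-2}$. Letting $M\to\infty$ shows
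that $u$ is a maximizer.
\end{proof}

\begin{Rem}
The argument also applies to the local functional
$\int_\Omega e^{\beta u^2}\dd x$, with $V=1$, $q=1$, $q'=\infty$, and
$\beta_*=4\pi$. Step~3 then reduces to
$\int x\cdot\nabla g\dd x=-2\mu(E)+2e^\beta|E|$. So it reproves the
existence theorems of \cite{CC,Flucher} for smooth planar domains.
\end{Rem}

\section{A complement on the exact concentration level}\label{sec:level}

The proof of Theorem~\ref{thm:main} is complete. In \cite{Gao}, that
theorem is deduced from a formula for the concentration level, which has
its own interest. We add a short derivation of this formula. Its
statement contains the constants of Lieb and of Flucher, so in this
section we quote their results, as \cite{Gao} does.

We say that $(u_n)\subset\cS(\Omega)$ concentrates at
$x_0\in\overline\Omega$ if $|\nabla u_n|^2\dd x$ converges to the Dirac
mass at $x_0$, weakly as measures on $\overline\Omega$. Let
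$\mathcal C(x_0)$ be the supremum of $\limsup_n\cF_{\beta_*}(u_n)$ over
such sequences. For $x_0\in\Omega$, let $H$ be the harmonic function with
boundary values $\frac1{2\pi}\log|x-x_0|$, and put
$r(x_0):=e^{2\pi H(x_0)}$. Put $r:=0$ on $\partial\Omega$. Flucher
\cite{Flucher} proved that $r$ is continuous on $\overline\Omega$ and
that every sequence concentrating at $x_0$ satisfies
\begin{equation}\label{eq:flucher}
 \limsup_{n\to\infty}\int_\Omega(e^{4\pi u_n^2}-1)\dd x\le\pi e\,r(x_0)^2.
\end{equation}
Lieb \cite{Lieb} proved that the best constant in \eqref{eq:hls} is
$C_\alpha=2\pi^{\alpha/2}/(2-\alpha)$, with equality for
$f=g=(\tau^2+|x|^2)^{-2/q}$, $\tau>0$. Set
\[
 I:=\cF_{\beta_*}(0),\qquad
 K(x_0):=C_\alpha\bigl(\pi e\,r(x_0)^2\bigr)^{2/q}
 =\frac{2\pi^2}{2-\alpha}e^{(4-\alpha)/2}r(x_0)^{4-\alpha}.
\]

\begin{Prop}[{Exact concentration level, \cite[Theorem~1.2]{Gao}}]
We have $\mathcal C=I+K$ on $\overline\Omega$. At each $x_0\in\Omega$,
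there is a concentrating sequence of unit Dirichlet norm along which
$\cF_{\beta_*}$ tends to $I+K(x_0)$ strictly from above. In particular,
$\sup_{\cS(\Omega)}\cF_{\beta_*}>\max_{\overline\Omega}\mathcal C$.
\end{Prop}

\begin{proof}
For the upper bound we follow \cite{Gao}. A concentrating sequence tends
weakly to zero. Hence $g_n:=e^{\beta_*u_n^2}-1$ tends to zero in measure,
and also in $L^1$, being bounded in $L^q$. Since $\cI[\one_\Omega]$ is
bounded, $\cF_{\beta_*}(u_n)=I+\cB(g_n,g_n)+o(1)$. Now
$g_n^q\le e^{4\pi u_n^2}-1$, so Lieb's inequality and \eqref{eq:flucher}
give $\mathcal C\le I+K$. Equality holds on $\partial\Omega$: there
$K=0$, while $\cF_{\beta_*}\ge I$ and shrinking bump functions provide
concentrating sequences.

Let $x_0=0\in\Omega$, and allow constants to depend on this point. In
place of the glued function of \cite{Gao}, we use the projected Liouville
bubble familiar from \cite{DMR}. The strict gain will come from the
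region away from the peak, as in \cite{Li}. Let
$p_\tau:=\pi^{-1}\tau^2(\tau^2+|x|^2)^{-2}$, and let
$w_\tau\in H_0^1(\Omega)$ solve $-\Delta w_\tau=p_\tau$. As $\tau\to0$,
\begin{equation}\label{eq:bubble}
 w_\tau=-\frac1{4\pi}\log(\tau^2+|x|^2)+H+O(\tau^2)
 \quad\text{in }C^1(\overline\Omega),
\end{equation}
because the remainder is harmonic with boundary values
$\frac1{4\pi}\log(1+\tau^2/|x|^2)$. Both $p_\tau$ and
$p_\tau\log(1+|x|^2/\tau^2)$ have integral $1$ over $\R^2$, and
$\int|x|p_\tau\dd x=O(\tau)$. Therefore
\[
 N:=\norm{\nabla w_\tau}_2^2=\int_\Omega w_\tau p_\tau\dd x
 =\frac1{2\pi}\log\frac1\tau-\frac1{4\pi}+H(0)+O(\tau).
\]
By \eqref{eq:bubble}, the unit vectors $W_\tau:=w_\tau/\sqrt N$
concentrate at $0$. The inequality $W_\tau^2\ge2w_\tau-N$ gives
\[
 e^{4\pi W_\tau^2}\ge(1-C\sqrt\tau)\,\pi e\,r(0)^2\,p_\tau
 \qquad\text{on }B:=B_{\sqrt\tau}(0).
\]
The function $p_\tau^{1/q}$ is an HLS optimizer of unit $L^q$ norm, and
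its $L^q$ norm outside $B$ is at most $\tau^{1/q}\le\sqrt\tau$. So
$B\times B$ contributes at least $K(0)-C\sqrt\tau$ to
$\cF_{\beta_*}(W_\tau)$. Away from $0$, the functions $w_\tau$ converge
to the Green function, so $\int_{\Omega\setminus B}W_\tau^2\dd x\ge c/N$.
By $e^t\ge1+t$, the set $(\Omega\setminus B)^2$ then contributes at least
$I-C\tau+c/N$. For small $\tau$, we obtain
\[
 \cF_{\beta_*}(W_\tau)\ge I+K(0)+c/N-C\sqrt\tau>I+K(0).
\]
Together with the upper bound, this proves the first two assertions. The
third follows because $K$ attains its maximum at an interior point.
\end{proof}

\end{document}
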